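# The revised Vallentin conjecture holds for all but finitely many distance-regular graphs of each diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioabă, Gupta, Ihringer and Kurihara conjectured that, in the optimal spectral embedding of a distance-regular graph of diameter $d$, the most contracted pairs are at distance $d-1$ or $d$, and at distance $d$ unless the graph is antipodal. For every $d$, we prove this for all graphs whose valency exceeds an explicit bound. In this range, Vallentin's original conjecture fails exactly for the antipodal $t$-covers with $2t\le d$. With no assumption on the valency, we prove the first half of the revised conjecture for $d\le 6$, prove the original conjecture for all graphs with classical parameters, and show that Vallentin's lower bound is always within a factor $\sqrt2$ of the least distortion.

## 1. Introduction

Throughout, $\Gamma$ is a distance-regular graph with $n$ vertices, diameter $d\ge3$, distance function $\partial$, and eigenvalues $k=\theta_0>\dots>\theta_d$. The symbols $a_i,b_i,c_i,k_i,p^h_{ij},A_i,\Gamma_i(x)$ have their usual meanings [2].

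We write $\operatorname{dist}(\Gamma)$ for the least distortion of an embedding of $(\Gamma,\partial)$ into Euclidean space. This is often denoted $c_2(\Gamma)$, but we reserve $c_2$ for the intersection number.

Let $u_i(\theta)$ be the cosine sequence of an eigenvalue $\theta$, and put
$$u_i=u_i(\theta_1),\qquad f_r=1-u_r,\qquad \gamma=f_1=1-\theta_1/k,\qquad R_r=\frac{r^2\gamma}{f_r}.$$
Call $r\in\{1,\dots,d\}$ **critical** if it maximizes $R_r$, that is, if it minimizes $f_r/r^2$.

### Previous results

Vallentin [11] proved a spectral lower bound for $\operatorname{dist}(\Gamma)^2$ and conjectured that it is exact. Cioabă, Gupta, Ihringer and Kurihara [3] found antipodal counterexamples. They also proved the conjecture for classical parameters $(d,b,\alpha,\beta)$ with $b\ge1$ and $\beta$ sufficiently large [3, Theorem 1.3].

Recently Kurihara [9] proved Conjecture 1.7 of [3], namely
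$$1-u_r(\theta_j)\le \frac{f_r}{\gamma}\,\bigl(1-u_1(\theta_j)\bigr)\qquad\text{for all } r,j, \tag{1}$$
and deduced that
$$\operatorname{dist}(\Gamma)^2=\max_{1\le r\le d}R_r. \tag{2}$$
By (1), Vallentin's lower bound equals $R_d$. So his conjecture says that $d$ is critical.

Kurihara explicitly leaves open the location of the critical distances. This is what remains of the *revised Vallentin conjecture* [3, Conjectures 1.5 and 1.6]:

* **(A)** $d-1$ or $d$ is critical.
* **(B)** If $\Gamma$ is not antipodal, then $d$ is critical.

The best general result so far is that some critical distance exceeds $d/2$, which gives (A) for $d\le4$ [3, 9]. Both statements are known for classical parameters with $b\geq 1$, for several further families, and for tabulated intersection arrays [3].

### New results

An *antipodal $t$-cover* is a graph $\Gamma$ whose distance-$d$ graph is a disjoint union of cliques of size $t$.

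**Theorem 1.** *Suppose that $k\ge(2d)^{30d^2}$. If $\Gamma$ is an antipodal $t$-cover with $2t\le d$, then $d-1$ is the only critical distance, and*
$$\operatorname{dist}(\Gamma)^2=(d-1)^2\,\frac{(t-1)(k-\theta_1)}{(t-1)k+\theta_1}.$$
*In every other case $d$ is the only critical distance, and $\operatorname{dist}(\Gamma)^2=R_d$.*

*In particular, for each $d$, both (A) and (B) hold for all but finitely many distance-regular graphs of diameter $d$.*

The remaining theorems do not use this valency bound.

**Theorem 2.** *If $b_{d-1}\ge 8d^2c_d$, then $d$ is the only critical distance.*

For classical parameters with $b\ge1$, the ratio $b_{d-1}/c_d$ tends to infinity with $\beta$. So Theorem 2 extends [3, Theorem 1.3] to arbitrary distance-regular graphs, with an explicit threshold.

**Theorem 3.** *For every $\Gamma$, all critical distances exceed $2d/3$, and*
$$R_d\le \operatorname{dist}(\Gamma)^2<2R_d.$$
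*In particular, (A) holds for $d\le6$, and $\operatorname{dist}(\Gamma)^2=R_d$ for $d=3$.*

**Theorem 4.** *If $\Gamma$ has classical parameters, then $\operatorname{dist}(\Gamma)^2=R_d$.*

The new case of Theorem 4 is $b<0$, where only specific families had been treated. We do not settle (A) and (B) for all graphs; Section 7 describes one obstacle.

## 2. Preliminaries

We use the following standard facts; see [2, Chapter 4] and [6, Chapter 13].

* The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $k_ib_i=k_{i+1}c_{i+1}$. Also $c_i\le b_j$ when $i+j\le d$. Hence $k_j\ge k$ for $0<j<d$.
* An eigenvalue $\theta$ has multiplicity $n/\sum_i k_iu_i(\theta)^2$, and $A_i$ acts on its eigenspace as $k_iu_i(\theta)$. The projection onto this eigenspace is a positive multiple of $\sum_i u_i(\theta)A_i$.
* We have $1=u_0>u_1>\dots>u_d\ge -1$, $\;u_1>0>u_d$, and $\sum_i k_iu_i=0$.

Let $m_1$ be the multiplicity of $\theta_1$. There are distinct unit vectors $\rho(x)\in\mathbb R^{m_1}$ with $\langle\rho(x),\rho(y)\rangle=u_{\partial(x,y)}$. Thus $\|\rho(x)-\rho(y)\|^2=2f_{\partial(x,y)}$. The triangle inequality gives $1<f_d\le d^2\gamma$, so
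$$\gamma>1/d^2.$$

Put $\delta_i=u_{i-1}-u_i>0$ for $1\le i\le d$, and $\delta_0=\delta_{d+1}=0$. The recurrence $ku_1u_i=c_iu_{i-1}+a_iu_i+b_iu_{i+1}$ becomes
$$b_i\delta_{i+1}-c_i\delta_i=k\gamma u_i\qquad(0\le i\le d). \tag{3}$$

For completeness we recall Kurihara's proof of (1). For $0\le h<d$, let $\chi_h$ be the indicator of the ball of radius $h$ about a fixed vertex $o$, and put $Q^{(r)}_{lh}=\langle\chi_l,(I-A_r/k_r)\chi_h\rangle$. Since the balls are nested, $Q^{(r)}$ is entrywise nonnegative, and $Q^{(1)}$ is diagonal with positive diagonal. For $j\ge1$, the eigenvector $x\mapsto u_{\partial(o,x)}(\theta_j)$ is a constant plus $\sum_h\bigl(u_h(\theta_j)-u_{h+1}(\theta_j)\bigr)\chi_h$. Its coefficient vector is therefore an eigenvector of the nonnegative matrix $(Q^{(1)})^{-1}Q^{(r)}$, with eigenvalue $(1-u_r(\theta_j))/(1-u_1(\theta_j))$. For $j=1$ this vector is positive, so its eigenvalue is the spectral radius. This proves (1). Formula (2) then follows from the upper and lower bounds in [3, Sections 2 and 3.1].

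## 3. Ball intersections are almost convex

The following inequality is the main new tool.

**Lemma 5.** *Let $0\le h<d$ and $\omega=c_{h+1}/b_h$. For $1\le r<d$,*
$$f_r\ \ge\ \frac{k\gamma}{b_h}\cdot\frac rd\cdot\bigl(1-2\omega d(d-r)\bigr).$$

*Proof.* We may assume that the last factor is positive. Let $B(x)$ be the ball of radius $h$ about $x$, let $V=|B(x)|$, and put $w_i=|B(x)\cap B(y)|/V$ for $\partial(x,y)=i$.

The matrix $\sum_i w_iA_i=(A_0+\dots+A_h)^2/V$ is positive semidefinite, and $w_0=1$. Hence $(w_i)$ is a convex combination of the cosine sequences. Moreover $1-w_1=k_hb_h/(kV)\le b_h/k$. So (1) gives
$$f_i\ge\frac{k\gamma}{b_h}(1-w_i)\qquad(0\le i\le d). \tag{4}$$

Generate a random geodesic as follows. Choose $x_0$ uniformly, and choose $x_{j+1}$ uniformly among the $b_j$ neighbours of $x_j$ in $\Gamma_{j+1}(x_0)$. All geodesics of a given length are equally likely, so their distribution is invariant under reversal. Given $x_0$, the vertex $x_i$ is uniform on $\Gamma_i(x_0)$.

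For a fixed vertex $z$, let $g_i$ be the indicator of the event $x_i\in B(z)$. A vertex outside $B(z)$ has at most $c_{h+1}$ neighbours in $B(z)$. Therefore
$$\Pr(g_j=0,\ g_{j+1}=1\mid x_0,\dots,x_j)\le\omega\qquad(0\le j\le h). \tag{5}$$

Summing over $z$ gives $\sum_z g_ig_j=Vw_{|i-j|}$. So for $1\le j\le h$,
$$V(w_{j-1}-2w_j+w_{j+1})=\sum_z\mathbb E\bigl[(g_1-g_0)(g_j-g_{j+1})\bigr].$$
The product in brackets is nonnegative unless $(g_0,g_1,g_j,g_{j+1})$ is $(0,1,0,1)$ or $(1,0,1,0)$, in which case it is $-1$. These two events are equally likely, by reversal of $x_0,\dots,x_{j+1}$. By (5), the first has probability at most $\omega\Pr(g_1=1)$. Since $\sum_z\Pr(g_1=1)=V$, we obtain
$$w_{j-1}-2w_j+w_{j+1}\ge-2\omega\qquad(1\le j\le h). \tag{6}$$

Put $\ell=h+1$. Fix $x_0$, and take $z$ with $\partial(x_0,z)=\ell$. The geodesic starts outside $B(z)$, so (5) gives $\Pr(x_i\in B(z)\mid x_0)\le h\omega$ for each $i\le h$. Hence $w_\ell\le h\omega$.

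By (6), the sequence $w_i-\omega i(\ell-i)$ is convex for $0\le i\le\ell$. Comparing it with its chord gives
$$1-w_i\ge\frac i\ell\bigl(1-\omega h-\omega\ell(\ell-i)\bigr)\qquad(0\le i\le\ell).$$
If $r\le\ell$, the lemma follows from (4), because $\ell\le d$ and $h+\ell(\ell-r)\le2d(d-r)$. If $r>\ell$, it follows from $f_r\ge f_\ell\ge(k\gamma/b_h)(1-\omega h)$. ∎

**Proof of Theorem 2.** Let $\omega=c_d/b_{d-1}\le1/(8d^2)$ and $x=\sqrt\omega$.

Since $u_d<0$, there is a least $i<d$ with $u_{i+1}\le xu_i$. For this $i$ we have $u_i>0$, $\delta_{i+1}\ge(1-x)u_i$ and $\delta_i\le(1/x-1)u_i$. By (3),
$$k\gamma\ge b_{d-1}(1-x)-c_d(1/x-1)=b_{d-1}(1-x)^2.$$
Next, $k_j/k_{j+1}\le\omega$ for all $j<d$, and $k_d|u_d|=\sum_{j<d}k_ju_j\le n-k_d$. Hence $f_d\le n/k_d\le1/(1-x^2)$.

Apply Lemma 5 with $h=d-1$, and use $(1-x)^2(1-x^2)\ge1-2x$. For $1\le r<d$,
$$\frac{f_r}{f_d}\ge\frac rd\bigl(1-2x-2\omega d(d-r)\bigr)\ge\frac rd\Bigl(1-\frac1{\sqrt2\,d}-\frac{d-r}{4d}\Bigr)>\frac rd\Bigl(1-\frac{d-r}d\Bigr)=\frac{r^2}{d^2}.\qquad∎$$

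## 4. Proof of Theorem 1

### 4.1 Two lemmas

**Lemma 6.** *Let $Z$ be a nonempty set of vertices. Suppose that the Gram matrix of $\rho(Z)$ is $G+cJ$, where $c$ is a scalar and $J$ is the all-ones matrix. For a vertex $x$, let $\bar u$ be the mean of $u_{\partial(x,z)}$ over $z\in Z$. Then*
$$\sum_{z\in Z}(u_{\partial(x,z)}-\bar u)^2\le\|G\|,$$
*where $\|G\|$ is the operator norm.*

*Proof.* Let $\bar\rho$ be the mean of $\rho(Z)$ and let $\Pi=I-J/|Z|$. The vectors $\rho(z)-\bar\rho$ have Gram matrix $\Pi G\Pi$, whose norm is at most $\|G\|$. This norm bounds $\sum_z\langle\rho(z)-\bar\rho,\rho(x)\rangle^2$, since $\rho(x)$ is a unit vector. ∎

The next lemma is a version of the classical Bose–Laskar clique argument; see Metsch [10].

**Lemma 7.** *Let $H$ be a $K$-regular graph with $K\ge1$. Suppose that adjacent vertices have exactly $\lambda$ common neighbours, and that distinct nonadjacent vertices have at most $\mu$, where $\mu\ge0$ is real. Suppose that*
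$$K\le M\lambda\quad\text{and}\quad 2M^2\mu\le\lambda$$
*for an integer $M\ge2$. Put $m=\lceil K/(\lambda+1)\rceil\le M$. Then $H$ has a family of cliques, called lines, each with more than $\lambda/2$ vertices, such that every edge is on exactly one line and every vertex is on exactly $m$ lines.*

*Consequently the adjacency matrix of $H$ is $NN^{\mathsf T}-mI$, where $N$ is the vertex–line incidence matrix, and all eigenvalues of $H$ are at least $-m$.*

*Proof.* Let $\Delta$ be the graph induced on the neighbours of a vertex $x$. Closed neighbourhoods in $\Delta$ have $\lambda+1$ elements, and those of two nonadjacent vertices share at most $\mu$ elements. A coclique of size $m+1$ in $\Delta$ would give
$$K\ge(m+1)(\lambda+1)-\tbinom{m+1}2\mu>m(\lambda+1),$$
which is false. A maximal coclique dominates $\Delta$, so it has at least $m$ elements, and hence exactly $m$.

Extend any $y_1\in\Delta$ to a coclique $y_1,\dots,y_m$ of $\Delta$. Consider the vertices of $\Delta$ that lie in the closed neighbourhood of $y_1$ but in none of those of $y_2,\dots,y_m$. They form a clique, since otherwise $\Delta$ would have a coclique of size $m+1$. So every edge of $H$ lies in a maximal clique with at least $\lambda+2-M\mu>\lambda/2$ vertices. Call the maximal cliques of at least this size lines.

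Suppose two distinct lines share an edge. Their union has at most $\lambda+2$ vertices. By maximality it contains a nonadjacent pair, so their intersection has at most $\mu$ vertices. This gives $\lambda+2\le(2M+1)\mu$, which is false.

Thus the lines on $x$ partition $\Delta$ into parts with sizes between $\lambda+1-M\mu$ and $\lambda+1$. There are at least $m$ parts. There are at most $m$, because $(m+1)(\lambda+1-M\mu)>m(\lambda+1)\ge K$. ∎

For the rest of Section 4, put
$$\varepsilon=\frac1{2d^2},\qquad M=(2d)^{5d}.$$
The hypothesis of Theorem 1 is then $k\ge M^{6d}$.

If $\Gamma$ is an antipodal $t$-cover, then $k_d=t-1$ and the only negative eigenvalue of $A_d$ is $-1$. Also $c_d=k$. Hence
$$u_d=-\frac1{t-1},\qquad u_{d-1}=u_1u_d. \tag{7}$$

### 4.2 The case $u_1\le\varepsilon$

By the recurrence, $u_1u_d$ is a convex combination of $u_{d-1}$ and $u_d$. So $u_{d-1}\ge u_1u_d\ge-\varepsilon$, and $|u_r|\le\varepsilon$ for $0<r<d$. For $1\le r<d-1$ this gives
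$$\frac{f_r}{f_{d-1}}\ge1-2\varepsilon>\frac{r^2}{(d-1)^2}.$$
Hence only $d-1$ and $d$ can be critical.

Suppose that $d-1$ is critical. Then
$$1+|u_d|\ge(1-\varepsilon)\frac{d^2}{(d-1)^2}\ge1+\frac1d.$$
Evaluating $A_d^2=\sum_jp^j_{dd}A_j$ on the $\theta_1$-eigenspace, and using $k_jp^j_{dd}=k_dp^d_{dj}$, we get
$$\frac1{d^2}\le u_d^2=\sum_j\frac{p^d_{dj}}{k_d}\,u_j\le\frac1{k_d}+\varepsilon.$$
Thus $k_d\le2d^2$. If $p^j_{dd}>0$ for some $0<j<d$, then $k\le k_j\le k_dp^d_{dj}\le4d^4$, which is false. So $\Gamma$ is antipodal.

Finally, if $\Gamma$ is an antipodal $t$-cover, then (7) gives
$$(t-1)\bigl(d^2f_{d-1}-(d-1)^2f_d\bigr)=d^2u_1-d^2+(2d-1)t.$$
Since $0<d^2u_1\le1/2$, this is negative if $2t\le d$ and positive if $2t\ge d+1$. Together with (2) and (7), this proves Theorem 1 when $u_1\le\varepsilon$.

### 4.3 The case $u_1>\varepsilon$

We will show that
$$|u_d|<\frac1{2d}\qquad\text{and}\qquad f_r\ge\Bigl(1-\frac1{4d}\Bigr)\frac rd\quad(1\le r<d). \tag{8}$$
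This suffices. Indeed, for $r<d$, (8) gives
$$\frac{f_r}{r^2}\ge\frac{1-1/(4d)}{d(d-1)}>\frac{1+1/(2d)}{d^2}>\frac{f_d}{d^2},$$
so $d$ is the only critical distance. By (7) and (8), $\Gamma$ is not an antipodal $t$-cover with $2t\le d$.

Steps 1–3 show that $\Gamma$ is geometric, with few lines on each vertex. Steps 2 and 3 follow the strategy of Koolen and Bang [8]. A bound as in Step 1 can also be derived from the bound on $\theta_d$ of Hong, Hu and Lv [7]; we give a direct proof.

**Step 1: $k\le Ma_1$.** Let $i$ be the largest index with $u_i\ge(\varepsilon/2)^i$, so that $i<d$. Both $u_i-u_1u_i=\gamma u_i$ and $u_1u_i-u_{i+1}$ are at least $(\varepsilon/2)^{i+1}\ge(2d)^{-2d}$. So every $u_j$ differs from $u_1u_i$ by at least $(2d)^{-2d}$.

Apply Lemma 6 with $Z=\Gamma_1(y)$ and $\partial(x,y)=i$. Here $\bar u=u_1u_i$ and $G=(1-u_2)I+(u_1-u_2)A_Z$, where $A_Z$ is the adjacency matrix of the $a_1$-regular graph induced on $Z$. We get $k(2d)^{-4d}\le2(a_1+1)$. Hence $a_1\ge1$ and $k\le4(2d)^{4d}a_1\le Ma_1$.

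**Step 2: $2M^2c_2\le a_1$.** Otherwise, Step 1 gives $k_{i+1}/k_i\le k/c_2<2M^3$ for $1\le i<d$. Then
$$m_1\le\frac n{ku_1^2}\le4d^4(d+1)(2M^3)^{d-1}\le M^{3d-2}.$$
The set $\rho(\Gamma_1(y))$ consists of $k$ unit vectors in $\mathbb R^{m_1}$ with at most two distances. The bound of Delsarte, Goethals and Seidel [5] gives $k\le m_1(m_1+3)/2<M^{6d}$, a contradiction.

**Step 3: the lines.** By Steps 1 and 2, Lemma 7 applies to $\Gamma$. Every vertex is on $m\le M$ lines, and there are at most $2nm/a_1\le2nM^2/k$ lines. Hence $-m$ is an eigenvalue, with eigenspace $\ker N^{\mathsf T}$ and multiplicity at least $n(1-2M^2/k)$.

Put $\sigma_i=u_i(-m)$ and $v_i=k_i\sigma_i$. The multiplicity formula gives
$$\frac{v_d^2}{k_d}\le\frac1{1-2M^2/k}-1\le\frac{4M^2}k. \tag{9}$$

For each $x$, the function $z\mapsto\sigma_{\partial(x,z)}$ lies in $\ker N^{\mathsf T}$, so it sums to zero on every line. Taking $x$ on the line shows that every line has exactly $S=1+k/m$ vertices. If a line is at distance $i<d$ from $x$ and has $\psi$ vertices in $\Gamma_i(x)$, then
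$$\psi\sigma_i+(S-\psi)\sigma_{i+1}=0.$$
For each $i<d$, some line meets both $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$. By induction, the $\sigma_i$ are nonzero rationals of alternating signs. It follows that $\psi=\psi_i$ depends only on $i$, that $0<\psi_i<S$, and that no line is contained in $\Gamma_d(x)$. Moving $x$ one step towards the line shows that $\psi_{i-1}\le\psi_i$.

Counting neighbours line by line gives
$$\psi_i\le c_{i+1}\le m\psi_i,\qquad b_i\le m(S-\psi_i)\qquad(0\le i<d). \tag{10}$$
Thus $|v_{i+1}/v_i|=b_i\psi_i/\bigl(c_{i+1}(S-\psi_i)\bigr)\le m$. Each $v_i$ is a nonzero rational eigenvalue of the integer matrix $A_i$, and hence a nonzero integer. So
$$1\le|v_i|\le M^d\qquad(0\le i\le d). \tag{11}$$

For $0<j<d$, a vertex of $\Gamma_j(x)$ lies on a line at distance $j-1$ from $x$ and on a line at distance $j$ from $x$. Therefore
$$a_j\ge(S-\psi_{j-1}-1)+(\psi_j-1)\ge S-2\ge\frac k{2M}. \tag{12}$$

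Finally, apply Lemma 6 to a line at distance $i$ from $x$, with $G=\gamma I$. This gives $\psi_i(S-\psi_i)\delta_{i+1}^2\le S\gamma$. By (10) and $mS\le2k$,
$$c_{i+1}(S-\psi_i)\,\delta_{i+1}^2\le2k\gamma\qquad(0\le i<d). \tag{13}$$

**Step 4: $|u_d|<1/(2d)$.** Suppose not. We show that Lemma 7 then also applies to the distance-$d$ graph.

By (3), $c_d\delta_d=k\gamma|u_d|$, so $c_d\delta_d^2\ge k\gamma^2u_d^2$. Then (13) gives
$$S-\psi_{d-1}\le\frac2{\gamma u_d^2}\le8d^4\le M.$$
So for every vertex $z$, each line has at most $M$ vertices in $\Gamma_d(z)$, and each vertex has at most $M^2$ neighbours in $\Gamma_d(z)$.

Let $\partial(x,y)=j$ with $0<j<d$. Count the pairs $(y',z)$ with $y'\in\Gamma_1(y)\cap\Gamma_j(x)$ and $z\in\Gamma_d(x)\cap\Gamma_d(y')$. This gives $a_jp^j_{dd}\le k_dM^2$. By (12),
$$p^j_{dd}\le\mu:=\frac{2M^3k_d}k\qquad(0<j<d).$$

On the $(-m)$-eigenspace, the identity $A_d^2=\sum_jp^j_{dd}A_j$ reads
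$$v_d^2=k_d+\sum_{0<j<d}p^j_{dd}v_j+p^d_{dd}v_d.$$
By (9), the left side is at most $k_d/4$. By (11), the middle sum has absolute value at most $d\mu M^d\le k_d/4$. Hence $p^d_{dd}|v_d|\ge k_d/2$. With $M'=2M^d$, this gives $k_d\le M'p^d_{dd}$. Since $k\ge32M^{3d+3}$, we also have $2M'^2\mu\le k_d/M'\le p^d_{dd}$.

So Lemma 7 applies to the distance-$d$ graph, with $K=k_d$, $\lambda=p^d_{dd}$, and $M'$ in place of $M$. Its eigenvalue $k_du_d$ is therefore at least $-2M^d$, whence $k_d\le4dM^d$. Now (9) and (11) give
$$k\le4M^2k_d\le16dM^{d+2}<M^{6d},$$
a contradiction.

**Step 5: the lower bound on $f_r$.** Put $\xi=1/(8d)$, and let $h$ be the largest index with $u_h\ge\xi^h$. Then $h<d$, $u_h\ge1/M$, and $\delta_{h+1}\ge(1-\xi)u_h$.

By (10) and (13), $c_{h+1}b_h\delta_{h+1}^2\le2mk\gamma$. By (3), $b_h\delta_{h+1}\ge k\gamma u_h$. Dividing the first inequality by the square of the second gives
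$$\omega:=\frac{c_{h+1}}{b_h}\le\frac{2m}{k\gamma u_h^2}\le\frac{2d^2M^3}k\le\frac1{M^2}.$$
Using (3) again, together with $c_h\le c_{h+1}$ and $\delta_h\le1$, we get
$$\frac{k\gamma}{b_h}=\frac{\delta_{h+1}}{u_h}-\frac{c_h\delta_h}{b_hu_h}\ge1-\xi-\frac1M.$$
For $1\le r<d$, Lemma 5 now gives
$$f_r\ge\Bigl(1-\frac1{8d}-\frac1M\Bigr)\Bigl(1-\frac{2d^2}{M^2}\Bigr)\frac rd\ge\Bigl(1-\frac1{4d}\Bigr)\frac rd.$$

This proves (8). The last assertion of Theorem 1 follows because there are only finitely many graphs of given diameter and bounded valency. ∎

## 5. Proof of Theorem 3

If $2r\le d$, then $f_{2r}<4f_r$, because the triangle inequality is strict for three distinct points on a sphere. So such an $r$ is not critical.

Now let $d/2<r<d$, and put
$$s=d-r,\qquad p=s/r\in(0,1),\qquad F=f_d/f_r.$$
Then $R_r/R_d=F/(1+p)^2$. We claim that
$$u_r>0\quad\Longrightarrow\quad F-\sqrt F\le\frac{1-u_r^{\,p}}{1-u_r}. \tag{14}$$

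Choose $x,y$ at distance $d$, and $x'$ with $\partial(x,x')=s$ and $\partial(x',y)=r$. Extend a geodesic from $x'$ to $y$ to reach a vertex $y'$ with $\partial(x',y')=d$ and $\partial(y,y')=s$. Write $|xy|=\|\rho(x)-\rho(y)\|$. Ptolemy's inequality in Euclidean space states that
$$|xy|\,|x'y'|\le|xx'|\,|yy'|+|xy'|\,|x'y|.$$
Since $|xy'|^2\le 2f_d$, it gives $f_d\le f_s+\sqrt{f_df_r}$. Equivalently, $F-\sqrt F\le f_s/f_r$.

Suppose $u_r>0$, and put $\tau_i=u_{i+1}/u_i\in(0,1)$ for $0\le i<r$. By (3),
$$b_0(1-\tau_0)=k\gamma,\qquad b_i(1-\tau_i)=k\gamma+c_i(1/\tau_{i-1}-1)\quad(0<i<r).$$
Since $b_i$ is nonincreasing and $c_i$ is nondecreasing, induction shows that $\tau_0\ge\dots\ge\tau_{r-1}$. Hence $u_s\ge u_r^{\,p}$, which proves (14).

*Critical distances exceed $2d/3$.* Suppose that $r$ is critical and $d/2<r\le2d/3$. Then $p\ge1/2$ and $F\ge(1+p)^2\ge9/4$. Since $f_d\le2$, we get $u_r\ge1/9$. Equality would force $u_d=-1$. Then $\rho(y)=-\rho(x)$ and $u_r=-u_s$, contradicting $u_s>u_r>0$. So $u_r>1/9$.

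Bernoulli's inequality gives $1-u_r^{\,p}\le2p(1-\sqrt{u_r})$. By (14),
$$p(1+p)\le F-\sqrt F\le\frac{2p}{1+\sqrt{u_r}}<\frac{3p}2,$$
which contradicts $p\ge1/2$.

*The factor $2$.* Suppose that $r<d$ is critical and $R_r\ge2R_d$. Then $p<1/2$ and $F\ge2(1+p)^2$. Hence $u_r\ge1-(1+p)^{-2}\ge p$.

For $0<y<1$ we have $1-y^p\le p\ln(1/y)\le p(1-y)/\sqrt y$. So (14) gives $F-\sqrt F\le p/\sqrt{u_r}\le\sqrt p$. On the other hand,
$$F-\sqrt F\ge2(1+p)^2-\sqrt2(1+p)>\tfrac12+2p\ge2\sqrt p.$$
This contradiction, together with (2), completes the proof. ∎

## 6. Proof of Theorem 4

Let $\Gamma$ have classical parameters $(d,b,\alpha,\beta)$. With $[i]=1+b+\dots+b^{i-1}$, this means that
$$b_i=([d]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]).$$
We use the following facts from [2, Propositions 4.1.8 and 6.2.1, Corollary 8.4.2].

* The number $b$ is an integer other than $0$ and $-1$.
* The eigenvalues are $\vartheta_i=b_i/b^i-[i]$ for $0\le i\le d$, and $\Gamma$ is $Q$-polynomial for this ordering.
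* The cosine $u_r(\vartheta_1)$ is an affine function of $b^{-r}$. Hence $u_r(\vartheta_2)$ is a polynomial of degree at most two in $b^{-r}$.

For $b\ge1$, the theorem follows from [3, Theorem 5.1] and (2). For $d=3$, it follows from Theorem 3. So assume that $d\ge4$ and $b=-q$ with $q\ge2$.

We first show that $\theta_1=\vartheta_2$. The numbers $e_i=|[i]|$ are nondecreasing, and
$$e_2=q-1,\qquad e_3+e_2=q^2,\qquad e_4-e_2=q^2(q-1),\qquad e_d\le q^2e_{d-2}+e_2.$$
We have $\vartheta_i<0$ for odd $i$, and $\vartheta_i=b_i/q^i+e_i$ for even $i$. From $c_2\ge1$ we get $\alpha\le-q/(q-1)$. From $k\ge c_d$ we get $|\beta|\ge|\alpha|e_{d-1}-1$. Write $b_2=q^2e_{d-2}T$, where $T=|\beta-\alpha[2]|$.

If $d\ge5$, then $T\ge|\alpha|(e_4-e_2)-1\ge q^3-1$. For even $i$ with $4\le i\le d$,
$$\vartheta_2-\vartheta_i\ge b_2(q^{-2}-q^{-4})+e_2-e_d\ge e_{d-2}\bigl(\tfrac34T-q^2\bigr)>0.$$
If $d=4$, then $\beta<0<\alpha[2]$. So $T\ge|\alpha|(e_3+e_2)-1>q^2$, and $\vartheta_2-\vartheta_4=e_2(T-q^2)>0$.

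Thus $\theta_1=\vartheta_2$. So there are constants $C,C'$ with
$$\delta_r=q^{-2r}(C+C'b^r)\qquad(1\le r\le d).$$
Both $\delta_{d-1}$ and $\delta_d$ are positive, while $b^{d-1}$ and $b^d$ have opposite signs. Hence $C>|C'|q^{d-1}$. It follows that $\delta_1\ge\frac34Cq^{-2}$, and that $\delta_{r+1}\le C(1+q)q^{-2r-2}$ for $1\le r<d$. Therefore
$$\frac{f_{r+1}}{f_r}\le1+\frac{\delta_{r+1}}{\delta_1}\le1+\frac{4(1+q)}{3q^{2r}}\le1+4^{1-r}<\frac{(r+1)^2}{r^2}.$$
So $R_1<\dots<R_d$, and (2) completes the proof. ∎

## 7. What remains

Any counterexample to (A) or (B) has $k<(2d)^{30d^2}$ and $b_{d-1}<8d^2c_d$, and does not have classical parameters. A counterexample to (A) has $d\ge7$, and a counterexample to (B) has $d\ge4$.

Removing the valency bound entirely would require nonexistence results of a different kind. Suppose, for example, that there were cubic Moore graphs of arbitrarily large diameter $e$. Their bipartite doubles would be antipodal double covers with $d=2e+1$ and $\theta_1\to2\sqrt2$. Then
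$$(f_{d-2},f_{d-1},f_d)\to\Bigl(\tfrac{11}6,\ 1+\tfrac{2\sqrt2}3,\ 2\Bigr),$$
which violates (A) for large $d$. So (A) in full implies a case of the nonexistence theorem for Moore graphs [1, 4], which was proved by arithmetic arguments about eigenvalues and their multiplicities.
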